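\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\open}{\mathbf{\Sigma}^0_1}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\NOR}{\mathrm{NOR}}
\newcommand{\tot}{\mathrm{tot}}

\begin{document}

\title{Long Wadge chains of regular tree languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Wadge hierarchy of the regular languages of infinite trees has height at least $\varphi_{\varphi_{\omega^\omega}(0)}(0)$; the previous lower bound was $\varphi_2(0)$. We also prove that the unambiguous languages of index $[0,2]$ contain a Wadge chain of length $\varphi_\omega(0)$, which disproves a conjecture of Duparc and Fournier.
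\end{abstract}

\maketitle

\section{Introduction}

The languages of infinite words or trees accepted by finite automata are subsets of a Cantor space, so their complexity can be measured with the tools of descriptive set theory. The finest of these tools is the Wadge order, which has been studied for many classes of automata, see for instance \cite{Wagner,ADMN,Murlak,FS,Hummel,BCPS}.

Recall that $A\leq_W B$ if $A$ is the preimage of $B$ under a continuous map. We call a sequence $(L_\alpha)_{\alpha<\lambda}$ a \emph{Wadge chain} if, whenever $\alpha<\beta<\lambda$, both $L_\alpha$ and its complement are $\leq_W L_\beta$, while $L_\beta\not\leq_W L_\alpha$. Such a chain shows that the Wadge hierarchy of any family containing it has height at least $\lambda$. The following heights are known, where $\varphi_c$ denotes the $c$-th Veblen function.

\begin{itemize}
\item The regular languages of infinite words form a hierarchy of height $\omega^\omega$ (Wagner \cite{Wagner}).
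\item The deterministic tree languages form a hierarchy of height $\omega^{\omega\cdot3}+3$ (Murlak \cite{Murlak}).
\item For the weakly recognizable tree languages, the height is at least $\varepsilon_0=\varphi_1(0)$ (Duparc and Murlak \cite{DM}).
\item For the unambiguous tree languages of index $[0,2]$, the height is at least $\varphi_2(0)$ (Duparc, Fournier and Hummel \cite{DFH}).
\end{itemize}

As far as we know, $\varphi_2(0)$ is also the best lower bound available for the family of all regular tree languages. Duparc and Fournier \cite{DF} built a hierarchy of languages of index $[0,2]$, made of $\varphi_2(0)$ levels with the game language $W_{[0,2]}$ on top. They conjectured that it exhibits all the regular tree languages of this index, up to Wadge equivalence. Our main result is the following.

\begin{thm}\label{thm:main}
There is a Wadge chain of regular tree languages of length $\varphi_{\varphi_{\omega^\omega}(0)}(0)$.
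\end{thm}

A part of the construction stays within index $[0,2]$.

\begin{thm}\label{thm:index}
There is a Wadge chain of length $\varphi_\omega(0)$ whose members, as well as their complements, are recognized by unambiguous parity tree automata with priorities in $\{0,1,2\}$.
\end{thm}

Thus no hierarchy with fewer than $\varphi_\omega(0)$ levels exhausts the languages of index $[0,2]$, and the conjecture of Duparc and Fournier is false. No determinacy hypothesis is used. We do not determine the exact height of the hierarchy, either for index $[0,2]$ or in general.

Let us describe the idea. In the Wadge hierarchy of the Borel sets, the function $\varphi_c$ appears when the topology is refined $\omega^c$ times, see \cite{Wadge,Louveau,Duparc,KM}. A finite automaton has no direct way to count these refinements. It can, however, follow a tree described by its input, and check that this tree is well-founded. We let the edges of this tree be switched on or off by tests, called guards, which are taken from a class that \emph{stays fixed} while the topology is refined. An increasing sequence of classes of guards then plays the part of the countable ordinals. A second Veblen construction produces a long sequence of such classes.

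Several ingredients are classical. The use of infinitary Boolean operations and of their universal sets goes back to \cite{KL}. Section~\ref{sec:wadge} follows the pattern of separated unions and expansions of \cite{Wadge,Louveau}, whose automatic counterparts are used in \cite{DM,DFH}. Hummel \cite{Hummel} evaluates well-founded Boolean formulas with an unambiguous automaton, and we borrow his leftmost branch argument in Section~\ref{sec:index}. The operation $T_0$ of Section~\ref{sec:gates} is a form of the superjump of Gandy \cite{Gandy}, and Lemma~\ref{lem:flat} adapts the unfounded sets of \cite{VRS}.

\section{Background}

We fix the notation and state the standard facts that we need. We refer to \cite{Rabin,AN,Kechris,Schutte} for details.

\subsection{Theoretical computer science}

Let $D$ be a finite set of directions, and $2:=\{0,1\}$. A \emph{tree} is a map $t:D^*\to2$. A \emph{parity tree automaton} is a nondeterministic tree automaton whose states have priorities in $\N$. A run is accepting if, on every branch, the greatest priority seen infinitely often is even. The automaton has \emph{index $[0,2]$} if its priorities are in $\{0,1,2\}$, and it is \emph{unambiguous} if it has at most one accepting run on each tree. A set of trees is \emph{regular} if it is recognized by a parity tree automaton. By Rabin's theorem \cite{Rabin}, this holds exactly when it is definable in monadic second-order logic (MSO) over $D^*$ with its successor relations.

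We may code the directions by binary words of a fixed length, and ignore the labels of the nodes which are not codes. This turns a language into a Wadge equivalent language of binary trees, and it preserves regularity, index $[0,2]$ and unambiguity. So we are free to choose $D$.

We use the following facts about monotone systems of equations, see \cite{AN}. The least solution is reached by a transfinite iteration starting from the bottom element. It is not affected by unfolding the system into a tree. It can be computed by first solving a subsystem, with the other variables as parameters (Beki\'c's principle). The same holds dually for greatest solutions.

\subsection{Descriptive set theory}

Let $X:=2^\N$. A \emph{class} is a family of subsets of $X$ containing $\emptyset$ and $X$. The class of open sets is denoted $\open$. If $\Gamma$ is a class, then $\check\Gamma$ is the class of the complements of its members, and $\Delta(\Gamma):=\Gamma\cap\check\Gamma$. We say that $\Gamma$ is \emph{self-dual} if $\Gamma=\check\Gamma$. A subset $L$ of a Cantor space is \emph{$\Gamma$-complete} if $\Gamma=\{A\subseteq X\mid A\leq_W L\}$.

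We denote by $\Sigma(\Gamma)$ the class of countable unions of finite Boolean combinations of members of $\Gamma$. A class of this form is called \emph{additive}. It is closed under countable unions and finite intersections, and $\Gamma\subseteq\Delta(\Sigma(\Gamma))$. One can think of $\Sigma(\Gamma)$ as the open sets obtained after making the members of $\Gamma$ clopen.

If $\B$ is additive and $\Gamma,\Lambda$ are classes, then $S_\B(\Gamma,\Lambda)$ is the class of the sets
\[
(O_0\cap A_0)\cup(O_1\setminus A_1)\cup\big(C\setminus(O_0\cup O_1)\big),
\]
where $O_0,O_1\in\B$ are disjoint, $A_0,A_1\in\Gamma$ and $C\in\Lambda$. This class contains $\Gamma\cup\check\Gamma$, and its dual is $S_\B(\Gamma,\check\Lambda)$.

\subsection{Ordinals}

We set $\varphi_0(\gamma):=\omega^\gamma$. For $c>0$, the function $\varphi_c$ enumerates the common fixed points of the $\varphi_k$ with $k<c$. If $\theta\geq1$ and $\alpha<\varphi_\theta(0)$ is a power of $\omega$, then $\alpha=\varphi_c(\gamma)$ for a unique pair $(c,\gamma)$ with $c<\theta$ and $\gamma<\alpha$. This is the \emph{normal form} of $\alpha$. Note that, if $\varphi_k(\delta)<\varphi_c(\gamma)$, then
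\begin{equation}\label{eq:veblen}
k=c\ \Longrightarrow\ \delta<\gamma,\qquad\qquad k>c\ \Longrightarrow\ \varphi_k(\delta)<\gamma .
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}

We first isolate some classes which have a regular complete set and are never self-dual. In order to get a Wadge chain, it will then be enough to prove inclusions between classes. After introducing the guards, we proceed in three steps. A suitable chain of classes of length $\theta$ gives a Wadge chain of length $\varphi_\theta(0)$. A suitable chain of Boolean operations of length $\iota$ gives such a chain of classes of length $\varphi_\iota(0)$. Finally, there is such a chain of operations of length $\omega^\omega$.

\subsection{Regular classes}

A \emph{gate} is a map $G:2^I\to2$, where $I$ is a nonempty countable set of \emph{inputs}. It is \emph{regular} if $I$ is a regular subset of some $D^*$ and the set of trees $t$ with $G(t|I)=1$ is regular. Identifying $\N$ with $0^*$, we have the regular gates $\OR$, $\AND$ and $\NOR:=1-\OR$, with set of inputs $\N$.

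If $\Gamma$ is a class, then $G(\Gamma)$ is the family of the sets
\[
G\big((A_i)_{i\in I}\big):=\big\{x\in X\mid G\big((\mathbf 1_{A_i}(x))_{i\in I}\big)=1\big\},
\]
where $A_i\in\Gamma$. If $I$ is partitioned into $I_1,\dots,I_m$, then we define $G(\Gamma_1,\dots,\Gamma_m)$ similarly, requiring that $A_i\in\Gamma_j$ for $i\in I_j$.

\begin{defi}
A class is \emph{regular} if it is of the form $G(\open)$ for a regular gate $G$.
\end{defi}

\begin{lem}\label{lem:reg}
\begin{enumerate}
\item If $G$ is a non-constant regular gate, the sets $I_j$ are regular and the classes $\Gamma_j$ are regular, then $G(\Gamma_1,\dots,\Gamma_m)$ is a regular class.
\item A regular class is not self-dual, and it has a complete set which is a regular tree language.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $\Gamma_j=H_j(\open)$, where $H_j$ has set of inputs $I'_j$, and let $\#$ be a new direction. The \emph{composition} of $G$ with the $H_j$'s has set of inputs $\bigcup_jI_j\#I'_j$. For each $i\in I_j$ it applies $H_j$ to the inputs in $i\#I'_j$, and it applies $G$ to the results. We define it in MSO by quantifying over the set of these results and relativizing the formula for $H_j$ to the subtree at $i\#$.

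(2) Let $\Gamma=G(\open)$, and let $L$ be the regular language defined by the composition of $G$ with $\OR$. The continuous preimages of $L$ are the members of $\Gamma$, since the open sets are the countable unions of clopen sets.

Let $O\subseteq X\times X$ be an open set whose sections $O_y$ are all the open subsets of $X$. Let $x\mapsto(x_i)_{i\in I}$ be a continuous map from $X$ onto $X^I$. The sets $A_i:=\{x\mid x\in O_{x_i}\}$ are open, so $A:=G((A_i)_i)$ is in $\Gamma$. Assume that $X\setminus A=G((O_{y_i})_i)$, and choose $x$ with $x_i=y_i$ for each $i$. Then $x\in A$ if and only if $x\notin A$, which is absurd.
\end{proof}

\begin{lem}\label{lem:sum}
If $\Theta,\Gamma,\Lambda$ are regular classes and $\B=\Sigma(\Theta)$, then the classes $\B$ and $S_\B(\Gamma,\Lambda)$ are regular.
\end{lem}

\begin{proof}
Consider input bits $y_n,z_n,e_n$, for $n\in\N$. We cut $\N$ into blocks, a block ending at each $n$ with $e_n=1$. We call $n$ \emph{good} if it ends a block on which $y_m=1$ and $z_m=0$ hold throughout. For $j\in2$, let $Z_j$ be the gate with value $1$ if there is a good $n$ and the least one has the parity of $j$.

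When the inputs are replaced by members of $\Theta$, the gates $Z_0$ and $Z_1$ produce two disjoint members of $\B$. Conversely, let $O_0,O_1\in\B$ be disjoint. Each of them is a countable union of finite intersections of differences $Y\setminus Y'$, with $Y,Y'\in\Theta$. We list these intersections as consecutive blocks, and pad them with copies of $X\setminus\emptyset$ so that the blocks for $O_j$ end at positions with the parity of $j$. Then $Z_0$ and $Z_1$ produce $O_0$ and $O_1$.

In particular $\B=Z_0(\Theta)$. Let $S$ be the gate with three more inputs $u_0,u_1,v$, whose value is $u_0$ if $Z_0=1$, $1-u_1$ if $Z_1=1$, and $v$ otherwise. Then $S_\B(\Gamma,\Lambda)=S(\Theta,\Gamma,\Lambda)$. We place the inputs along $0^*$, in the order $u_0,u_1,v,y_0,z_0,e_0,y_1,\dots$ Then $Z_0$ and $S$ are regular, and Lemma~\ref{lem:reg} applies.
\end{proof}

\subsection{Programs with guards}

Let $G$ be a gate with set of inputs $I$, and let $\A,\B$ be classes.

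\begin{defi}
A \emph{$G$-program with guards in $\A$ and leaves in $\B$} is a countable rooted directed graph, each node $p$ of which is of one of the following kinds:
\begin{itemize}
\item a \emph{leaf}, labelled by a set $B_p\in\B$, with no successor,
\item a \emph{guard}, labelled by a set $E_p\in\A$, with one successor,
\item a \emph{$G$-node}, with successors $(p_i)_{i\in I}$,
\item a \emph{$\NOR$-node}, with successors $(p_n)_{n\in\N}$.
\end{itemize}
\end{defi}

Fix $x\in X$, and delete the edge leaving each guard $p$ with $x\notin E_p$. The program \emph{converges} at $x$ if no infinite path starts from the root. In this case the nodes reachable from the root get a value, by well-founded recursion. A leaf $p$ has value $\mathbf 1_{B_p}(x)$. A guard has value $0$ if its edge was deleted, and the value of its successor otherwise. The other nodes apply their gate to the values of their successors. The program \emph{accepts} $x$ if it converges at $x$ and its root has value $1$. Note that convergence depends on the guards only.

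We denote by $[\A,\B]_G$ the class of the sets accepted by these programs, and by $[\A,\B]^\tot_G$ the class of the sets accepted by those which converge everywhere. We omit the index when $G=\NOR$, and we set
\[
J_G(\A,\B):=\Sigma\big([\A,\B]_G\big),\qquad \A^\sharp:=[\A,\{\emptyset,X\}].
\]
All these classes increase with $\A$ and $\B$. A $\sigma$-algebra $\C$ on $X$ is \emph{$G$-closed} if $G(\C)\subseteq\C$.

\begin{lem}\label{lem:prog}
Let $\C:=[\A,\B]_G^\tot$.
\begin{enumerate}
\item $\C$ is a $G$-closed $\sigma$-algebra containing $\A\cup\B$, and $[\A,\C]_G=[\A,\B]_G$.
\item If $\A'$ is a class with $(\A')^\sharp\subseteq\A$, then $J_G(\A',\C)\subseteq\C$.
\item If $G$ is regular, then there is a regular gate $G^*$, whose inputs are split into two regular sets, such that $[\A,\B]_G=G^*(\A,\B)$ for all $\A$ and $\B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A set $E\in\A$ is accepted by a guard labelled $E$ followed by a leaf labelled $X$. The closure properties are obtained by adding $G$-nodes or $\NOR$-nodes above everywhere convergent programs. For the last assertion, we replace the leaves of a program by everywhere convergent programs. This changes neither convergence nor values.

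(2) Note that $\A'\subseteq(\A')^\sharp\subseteq\A$, by (1). Consider a program with guards in $\A'$ and leaves in $\C$, and let $E$ be the set where it converges. Let us check that $E\in(\A')^\sharp$. We turn each $G$-node into a $\NOR$-node with the same successors, we label all the leaves by $\emptyset$, and we add $\NOR$-nodes computing $r\vee\neg r$ above the root $r$. The resulting program accepts $E$.

We now go back to the given program. We replace its leaves as in (1), and we add a guard labelled $E$ above its root. The new program converges everywhere, has guards in $\A$ and leaves in $\B$, and accepts the same set. Thus $[\A',\C]_G\subseteq\C$, and $\C$ is a $\sigma$-algebra.

(3) Let $\mathtt a,\mathtt b,\mathtt c$ be new directions, and call \emph{positions} the words in $(I\mathtt a\cup0^*\mathtt b\cup\{\mathtt c\})^*$. We define a universal program, rooted at the empty word. At the position $s$ it uses two $\NOR$-nodes to compute the disjunction of the following four items:
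\begin{itemize}
\item a leaf,
\item a guard followed by a $G$-node with successors $(si\mathtt a)_{i\in I}$,
\item a guard followed by a $\NOR$-node with successors $(s0^n\mathtt b)_{n\in\N}$,
\item a guard followed by the position $s\mathtt c$.
\end{itemize}
The four labels are inputs of $G^*$, placed at four new children of $s$, and $G^*$ has value $1$ when the program accepts. Every labelling of the universal program is a program. Conversely, any program can be unfolded into the universal one. At each position we keep the item corresponding to the kind of the current node, with a guard labelled $X$ in the case of a $G$-node or a $\NOR$-node, and we label everything else by $\emptyset$.

Call a position \emph{live} if all the guards on the way to it have the input bit $1$. Acceptance means that no branch contains infinitely many live positions, and that some set of positions contains the root and satisfies the local equations at the live positions. This can be expressed in MSO.
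\end{proof}

\subsection{From a chain of classes to a Wadge chain}\label{sec:wadge}

\begin{thm}\label{thm:wadge}
Let $\theta\geq1$, and let $(\A_c)_{c<\theta}$ be regular classes such that $\A_k^\sharp\subseteq\A_c$ whenever $k<c<\theta$. Then there is a Wadge chain of regular tree languages of length $\varphi_\theta(0)$.
\end{thm}

\begin{proof}
For an additive class $\B$ and $c<\theta$, we set $U_c\B:=J(\A_c,\B)$. This class is additive, and
\begin{equation}\label{eq:abs}
\B\subseteq\Delta(U_c\B),\qquad\qquad U_cU_k\B\subseteq U_c\B\quad\text{if }k<c .
\end{equation}
The first inclusion holds because $\B\subseteq[\A_c,\B]$. For the second one, let $\C:=[\A_c,\B]^\tot$. By Lemma~\ref{lem:prog}, $U_k\B\subseteq J(\A_k,\C)\subseteq\C$, and thus $U_cU_k\B\subseteq J(\A_c,\C)=U_c\B$.

We define classes $\W_\alpha(\B)$ by recursion on $\alpha<\varphi_\theta(0)$, for all the additive classes $\B$ simultaneously:
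\begin{itemize}
\item $\W_0(\B):=\B$,
\item $\W_\alpha(\B):=\W_\gamma(U_c\B)$ if $\alpha=\varphi_c(\gamma)$ in normal form,
\item $\W_\alpha(\B):=S_\B\big(\W_\pi(\B),\W_\xi(\B)\big)$ if $\alpha=\pi+\xi$, where $\pi$ is the first power of $\omega$ in the Cantor normal form of $\alpha$, and $\xi>0$ is the sum of the remaining ones.
\end{itemize}
By induction, $\W_\alpha(\B)$ increases with $\B$. It is also closed under \emph{gluing} along $\Delta(\B)$: if $P\in\Delta(\B)$ and $A,A'\in\W_\alpha(\B)$, then $(A\cap P)\cup(A'\setminus P)\in\W_\alpha(\B)$. This is clear for $\alpha=0$. In the second case we use the inclusion $\Delta(\B)\subseteq\Delta(U_c\B)$, and in the third one we glue the five sets $O_0,O_1,A_0,A_1,C$ separately. It follows that $\Delta(\W_\alpha(\B))$ is closed under gluing along $\Delta(\B)$ too.

We now prove, by induction on $\alpha'$, that
\begin{equation}\label{eq:chain}
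\W_\alpha(\B)\subseteq\Delta\big(\W_{\alpha'}(\B)\big)\quad\text{for every }\alpha<\alpha'\text{ and every additive }\B .
\end{equation}

Assume first that $\alpha'=\pi+\xi'$, as in the third case. Then $\W_\pi(\B)\subseteq\Delta(\W_{\alpha'}(\B))$. With the induction hypothesis for $\pi$, this settles the case $\alpha\leq\pi$. Otherwise $\alpha=\pi+\xi$ with $0<\xi<\xi'$, and $\pi$ is the first term of $\alpha$. By the induction hypothesis for $\xi'$, both $\W_\xi(\B)$ and its dual are contained in $\W_{\xi'}(\B)$. So both $\W_\alpha(\B)$ and its dual are contained in $\W_{\alpha'}(\B)$.

Assume now that $\alpha'=\varphi_c(\gamma)$ in normal form, and set $\C(\B):=\Delta(\W_\gamma(U_c\B))$. We show that $\W_\alpha(\B)\subseteq\C(\B)$ for every $\B$, by a secondary induction on $\alpha<\alpha'$.
\begin{itemize}
\item If $\alpha=0$, then $\B\subseteq\Delta(U_c\B)\subseteq\C(\B)$. The last inclusion is trivial if $\gamma=0$, and follows from \eqref{eq:chain} for $\gamma$ otherwise.
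\item If $\alpha=\pi+\xi$, then $\W_\pi(\B)$ and $\W_\xi(\B)$ are contained in $\C(\B)$. This class is self-dual, and closed under gluing along $\Delta(U_c\B)\supseteq\B$. So it contains $\W_\alpha(\B)$.
\item If $\alpha=\varphi_k(\delta)$ in normal form with $k<c$, then the secondary induction hypothesis and \eqref{eq:abs} give $\W_\alpha(\B)=\W_\delta(U_k\B)\subseteq\C(U_k\B)\subseteq\C(\B)$.
\item If $\alpha=\varphi_c(\delta)$ in normal form, then $\delta<\gamma$ by \eqref{eq:veblen}. Thus $\W_\alpha(\B)=\W_\delta(U_c\B)\subseteq\C(\B)$, by \eqref{eq:chain} for $\gamma$.
\item If $\alpha=\varphi_k(\delta)$ in normal form with $k>c$, then $\alpha<\gamma$ by \eqref{eq:veblen}. Thus $\W_\alpha(\B)\subseteq\W_\alpha(U_c\B)\subseteq\C(\B)$, by \eqref{eq:chain} for $\gamma$.
\end{itemize}
This proves \eqref{eq:chain}.

If $\B=\Sigma(\Theta)$ with $\Theta$ regular, then $U_c\B$ is of the same form, by Lemmas \ref{lem:reg}, \ref{lem:sum} and~\ref{lem:prog}(3). By induction, all the classes $\W_\alpha(\B)$ are then regular. We take $\B:=\Sigma(\open)$, and we let $L_\alpha$ be the regular $\W_\alpha(\B)$-complete language given by Lemma~\ref{lem:reg}. If $\alpha<\alpha'$, then $L_\alpha$ and its complement are $\leq_W L_{\alpha'}$, by \eqref{eq:chain}. If we also had $L_{\alpha'}\leq_W L_\alpha$, then $\W_\alpha(\B)$ would be self-dual, contradicting Lemma~\ref{lem:reg}.
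\end{proof}

\subsection{From a chain of gates to a chain of classes}

If $F$ and $G$ are gates, then we write $F\prec G$ if $[\C,\C]_F\subseteq\C$ for every $G$-closed $\sigma$-algebra $\C$. In this case $J_F(\C,\C)\subseteq\C$ as well.

\begin{thm}\label{thm:classes}
Let $\iota\geq1$, and let $(G_i)_{i<\iota}$ be regular gates such that $\NOR\prec G_i$ for each $i$, and $G_k\prec G_i$ whenever $k<i$. Then there are regular classes $(\A_\alpha)_{\alpha<\varphi_\iota(0)}$ such that $\A_\alpha^\sharp\subseteq\A_{\alpha'}$ whenever $\alpha<\alpha'$.
\end{thm}

\begin{proof}
We attach a triple $(k,\gamma,\beta)$ to each $\alpha$ with $0<\alpha<\varphi_\iota(0)$. If $\alpha$ is a power of $\omega$, then $\alpha=\varphi_k(\gamma)$ in normal form, and $\beta:=0$. Otherwise $\alpha=\beta+\omega^\gamma$, where $\omega^\gamma$ is the last term of the Cantor normal form of $\alpha$ and $\beta$ is the sum of the previous ones, and $k:=0$. In both cases $\gamma,\beta<\alpha$. We set
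\[
\A_0:=\open,\qquad\qquad\A_\alpha:=J_{G_k}(\A_\gamma,\A_\beta).
\]
These classes are regular, by Lemmas \ref{lem:reg}, \ref{lem:sum} and~\ref{lem:prog}(3).

We argue by induction on $\alpha'$. Let $(i,\gamma',\beta')$ be its triple, and let
\[
\C:=[\A_{\gamma'},\A_{\beta'}]^\tot_{G_i}\subseteq\A_{\alpha'}.
\]
This is a $G_i$-closed $\sigma$-algebra, so $\C^\sharp\subseteq\C$. It is therefore enough to show that $\A_\alpha\subseteq\C$, which we do by a secondary induction on $\alpha<\alpha'$.

If $\alpha\leq\max(\gamma',\beta')$, then $\A_\alpha\subseteq\A_{\gamma'}\cup\A_{\beta'}\subseteq\C$, by the main induction hypothesis. So assume that $\alpha>\max(\gamma',\beta')$, and let $(k,\gamma,\beta)$ be the triple of $\alpha$. We know that $\A_\gamma,\A_\beta\subseteq\C$. If $k<i$, then $\A_\alpha\subseteq J_{G_k}(\C,\C)\subseteq\C$, since $G_k\prec G_i$.

Assume that $k\geq i$, and let us check that $k=i$ and $\gamma<\gamma'$. If $i>0$, then $\alpha=\varphi_k(\gamma)$ and $\alpha'=\varphi_i(\gamma')$, so this follows from \eqref{eq:veblen} and $\alpha>\gamma'$. If $i=0$, then $\beta'<\alpha<\beta'+\omega^{\gamma'}$, so the last exponent in the Cantor normal form of $\alpha$ is less than $\gamma'$. If $k$ were positive, this exponent would be $\alpha$ itself, which is impossible since $\alpha>\gamma'$. So $k=0$, and this exponent is $\gamma$.

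The main induction hypothesis now gives $\A_\gamma^\sharp\subseteq\A_{\gamma'}$. By Lemma~\ref{lem:prog}(2), we get $\A_\alpha\subseteq J_{G_i}(\A_\gamma,\C)\subseteq\C$.
\end{proof}

\subsection{A chain of gates}\label{sec:gates}

A gate $M$ is \emph{monotone} if $y\leq y'$ implies $M(y)\leq M(y')$. Its \emph{dual} is $M^d(y):=1-M(1-y)$. Let $\M$ be a finite set of monotone regular gates containing $\OR$ and $\AND$. An \emph{$\M$-system} is a countable set of Boolean variables, one of which is distinguished, together with an equation for each of them. The right-hand sides are built from input bits and variables with the gates of $\M$. The \emph{output} of the system is the value of the distinguished variable in the greatest solution.

We give each $M\in\M$ a new direction, also denoted $M$, and we write $I_M$ for its set of inputs. Let $\nu(\M)$ be the output of the system
\begin{equation}\label{eq:univ}
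u_s=y_s\vee\bigvee_{M\in\M}\Big(y_{s,M}\wedge M\big((u_{siM})_{i\in I_M}\big)\Big),
\end{equation}
where $s$ ranges over $(\bigcup_MI_MM)^*$, the $y$'s are the inputs, and the empty word is distinguished. This is a monotone gate. It is regular, because its value is $1$ exactly when some solution gives the value $1$ to the distinguished variable. By unfolding, the output of any $\M$-system is obtained from $\nu(\M)$ by substituting input bits and constants for its inputs. We set
\[
\M_0:=\{\OR,\AND\},\qquad\M_{k+1}:=\M_k\cup\{\nu(\M_k),\nu(\M_k)^d\}.
\]
Each $\M_k$ is closed under taking duals.

We now add a third value $\bot$, read as ``undefined'' and ordered below $0$ and $1$, with $\neg\bot=\bot$. The \emph{parallel extension} of a monotone gate has value $\epsilon\in2$ if the gate has value $\epsilon$ both when all the $\bot$'s are replaced by $0$ and when they are all replaced by $1$. Otherwise it has value $\bot$. The \emph{strict extension} of an arbitrary gate has value $\bot$ as soon as one of its inputs is $\bot$.

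Let $G$ be a regular gate. A \emph{$(k,G)$-circuit} is a countable rooted graph whose nodes carry an input, a constant in $2$, a negation, the parallel extension of a gate of $\M_k$, or the strict extension of $G$. The values of its nodes are given by the least solution of the corresponding equations. The circuit \emph{computes} a gate $F$ if its root has value $F(y)$ for every $y\in2^I$, where $I$ is the set of inputs of $F$.

Consider the circuit given by the equations \eqref{eq:univ}, where $\vee$ and $\wedge$ are parallel, and $M$ now ranges over the negation, the parallel gates of $\M_k$ and the strict extension of $G$. Let $T_k(G)$ be the gate with value $1$ if the root of this circuit has value $1$, and with value $0$ otherwise. It is regular, because its value is $1$ exactly when every solution gives the value $1$ to the root.

\begin{lem}\label{lem:circ}
\begin{enumerate}
\item Given a $(k,G)$-circuit, let $F$ be the gate with value $1$ exactly when the root has value $1$. Then every $T_k(G)$-closed $\sigma$-algebra is $F$-closed.
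\item Let $F$ be computed by a $(k,G)$-circuit. Then any nodes carrying the strict extension of $F$ can be replaced by $(k,G)$-circuits, without changing the values of the nodes of the ambient circuit.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Note that $0\wedge\bot=0$, and that $1\wedge v=0\vee v=v$ for each value $v$. So we can unfold the circuit into the one defining $T_k(G)$, using constants to switch off the unused terms. Thus $F$ is obtained from $T_k(G)$ by substituting inputs and constants.

(2) Let $r$ be the root of a circuit computing $F$, and let $d:=\bigwedge_i(y_i\vee\neg y_i)$. Then $d=1$ if all the inputs $y_i$ are defined, and $d=\bot$ otherwise. So the value of $(d\wedge r)\vee\neg d$ is given by the strict extension of $F$. We use a separate copy of this circuit for each node to be replaced, and apply Beki\'c's principle.
\end{proof}

The gate $T_m(F)$ has to detect that a circuit gives no value to its root. The next lemma shows that one more greatest fixed point is enough for this, however many times $T_m$ is applied.

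\begin{lem}\label{lem:flat}
If $m<k$ and the regular gate $F$ is computed by a $(k,G)$-circuit, then so is $T_m(F)$.
\end{lem}

\begin{proof}
Let $C$ be the $(m,F)$-circuit defining $T_m(F)$, and let $r$ be its root. By Lemma~\ref{lem:circ}(2), there is a $(k,G)$-circuit $C'$ containing the nodes of $C$, with the same values. We define an $\M_m$-system with variables $a_p,b_p$ and input bits $t_p,f_p$, for $p$ in $C$. The distinguished variable is $a_r$.
\begin{itemize}
\item If $p$ is an input, a constant or an $F$-node, then
\[
a_p=f_p\vee\bigvee_q(a_q\wedge b_q),\qquad b_p=t_p\vee\bigvee_q(a_q\wedge b_q),
\]
where $q$ ranges over the successors of $p$ in $C$, if any.
\item If $p$ is the negation of $q$, then $a_p=b_q$ and $b_p=a_q$.
\item If $p$ applies $M\in\M_m$ to $(p_i)_i$, then $a_p=M^d((a_{p_i})_i)$ and $b_p=M((b_{p_i})_i)$.
\end{itemize}
Since $\nu(\M_m)\in\M_k$, we can add to $C'$ a node $o$ carrying the parallel extension of the output of this system. We feed $t_p$ with the node $p$, and $f_p$ with its negation.

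Fix an input with values in $2$. Let $P$ and $N$ be the sets of the nodes of $C$ with value $1$ and $0$ respectively. We show that $o$ has value $1$ if $r\notin P$, and value $0$ if $r\in P$. The negation of $o$ then computes $T_m(F)$.

First replace $\bot$ by $0$ in the inputs of $o$, so that $t=\mathbf 1_P$ and $f=\mathbf 1_N$. Then $a:=1-\mathbf 1_P$ and $b:=1-\mathbf 1_N$ form a solution. Indeed, an $F$-node is outside $P$ exactly when it is in $N$ or has an undefined successor, and symmetrically for $N$. The other equations restate the definitions of the negation and of the parallel extension. So the output is $1$ if $r\notin P$, and $o$ has value $1$ in this case, by monotonicity.

Now replace $\bot$ by $1$. We still have $f_p=0$ for $p\in P$, and $t_p=0$ for $p\in N$. Let $(a,b)$ be any solution. We check that $a_p=0$ for $p\in P$ and $b_p=0$ for $p\in N$, by induction on the stage at which $p$ gets its value in $C$. If $p$ is an input, a constant or an $F$-node, then all its successors $q$ got a value earlier, so $a_q\wedge b_q=0$ and we are done. The case of a negation is immediate. Let $p$ apply $M$ to $(p_i)_i$. If $p\in P$, then the successors which got the value $1$ earlier are enough to make $M$ equal to $1$. Hence $M((1-a_{p_i})_i)=1$, which means that $a_p=0$. If $p\in N$, then similarly $b_p=M((b_{p_i})_i)=0$. So the output is $0$ if $r\in P$, and $o$ has value $0$ in this case, by monotonicity.
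\end{proof}

\begin{thm}\label{thm:gates}
There are regular gates $(H_i)_{i<\omega^\omega}$ such that $H_0=\NOR$ and $H_i\prec H_j$ whenever $i<j$.
\end{thm}

\begin{proof}
If $j=i+\omega^k$, where $\omega^k$ is the last term of the Cantor normal form of $j$ and $i$ is the sum of the previous ones, then we set $H_j:=T_k(H_i)$.

With this notation, $H_l$ is computed by a $(k,H_i)$-circuit whenever $i\leq l<j$. This is clear for $l=i$. Otherwise $H_l=T_m(H_{l'})$, with $m<k$ and $i\leq l'<l$, and we apply Lemma~\ref{lem:flat} inductively. By Lemma~\ref{lem:circ}(1) and induction on $j$, every $H_j$-closed $\sigma$-algebra is therefore $H_l$-closed for all $l\leq j$. As $H_{i+1}=T_0(H_i)$ for each $i$, it remains to see that $F\prec T_0(F)$ for every regular gate $F$.

Let $\C$ be a $T_0(F)$-closed $\sigma$-algebra, and consider an $F$-program with guards and leaves in $\C$. We turn it into a $(0,F)$-circuit. A leaf becomes an input. A guard becomes the parallel conjunction of an input and of its successor. The $F$-nodes and the $\NOR$-nodes become strict, which is allowed for the latter by Lemma~\ref{lem:circ}(2). We feed the inputs with the corresponding members of $\C$. At a point $x$, a node gets a value in the circuit exactly when no infinite path of the program starts from it, and this value is then the one given by the program. By Lemma~\ref{lem:circ}(1), the set accepted by the program is in $\C$.
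\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:gates}, the gates $G_i:=H_{1+i}$, for $i<\omega^\omega$, satisfy the assumption of Theorem~\ref{thm:classes}. This gives a sequence of regular classes of length $\theta:=\varphi_{\omega^\omega}(0)$, to which we apply Theorem~\ref{thm:wadge}.
\end{proof}

\section{The unambiguous languages of index $[0,2]$}\label{sec:index}

We call a regular gate \emph{tame} if, for each $\epsilon\in2$, the set of the trees on which it has value $\epsilon$ is recognized by an unambiguous automaton of index $[0,2]$.

\begin{lem}\label{lem:tame}
The gates $\OR$, $Z_0$, $S$ and $\NOR^*$ are tame, and so is any composition of tame gates as in Lemma~\ref{lem:reg}(1).
\end{lem}

\begin{proof}
For a composition, the automaton guesses the result at each $i\in I_j$. It runs an automaton for $G$ on the guessed bits, and below $i\#$ it runs the automaton for $H_j$ corresponding to its guess. Every branch eventually stays within one of these runs. The guesses of an accepting run must be correct, so this run is unique.

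Each of $\OR$, $Z_0$ and $S$ is evaluated by a deterministic automaton which reads the branch $0^*$ and changes its tentative answer finitely many times. The priorities $0$ and $1$ are enough for this.

For $\NOR^*$ we use the notation of Lemma~\ref{lem:prog}(3). At each position, our automata guess its four input bits and check them one step below, so they know which positions are live. The positions following $s$ are
\[
s\mathtt c,\ s\mathtt a,\ s\mathtt b,\ s0\mathtt a,\ s0\mathtt b,\ s00\mathtt a,\ \dots,
\]
and they can be visited in this order along the branch $s0^*$. Convergence from a live position is checked by an automaton $\mathcal V$ which makes no further guess, with priority $1$ at the live positions and $0$ elsewhere.

In order to check that the program converges with a given value, we extend $\mathcal V$. We guess the values of the live positions and of the $\NOR$-nodes reached from them, and we check the local equations. A $\NOR$-node at $s$ with guessed value $0$ needs a successor with value $1$. We use the priority $1$ along $s0^*$ as long as such a successor has not been met. A run is accepting exactly when the program converges and all the guesses are correct, so there is at most one accepting run.

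In order to check that the program diverges, we guess the path going from each position to the first live position following it from which the program diverges. The positions on this path get the priority $2$, and its other nodes get the priority $1$. At each step we run $\mathcal V$ from the live positions which come before the chosen one, and we accept everything else without making any choice. There is an accepting run exactly when the program diverges, and it is unique.

The gate has value $0$ in two disjoint cases, namely convergence with value $0$ and divergence. An initial guess combines the two corresponding automata.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
We set $\A_0:=\open=\OR(\open)$ and $\A_{n+1}:=[\A_n,\A_n]=\NOR^*(\A_n,\A_n)$. These classes are regular, and $\A_n\subseteq\A_n^\sharp\subseteq\A_{n+1}$. So Theorem~\ref{thm:wadge} applies with $\theta=\omega$. The languages $L_\alpha$ built in its proof are then defined by compositions of the gates $\OR$, $Z_0$, $S$ and $\NOR^*$, which are tame by Lemma~\ref{lem:tame}.
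\end{proof}

\section{Concluding remarks}

We have shown that the Wadge hierarchy of the regular tree languages goes well beyond $\varphi_2(0)$, already for the unambiguous languages of index $[0,2]$. Its exact height remains open, and our method gives no upper bound.

Theorems \ref{thm:wadge} and~\ref{thm:classes} apply to chains of any length. So any chain of regular gates of length $\iota$, as in Theorem~\ref{thm:classes}, raises the lower bound to $\varphi_{\varphi_\iota(0)}(0)$. We do not know whether such a chain can be substantially longer than $\omega^\omega$.

Our bound is below the Feferman--Sch\"utte ordinal $\Gamma_0$, the least $\theta$ with $\varphi_\theta(0)=\theta$. If every Wadge chain of regular languages could be turned into a chain of classes of the same length satisfying the assumption of Theorem~\ref{thm:wadge}, then iterating this theorem would give chains of every length below $\Gamma_0$. We do not know whether the height of the hierarchy reaches $\Gamma_0$.

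\end{document}
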